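\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Area}{Area}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Smooth lenses can be invisible in any finite set of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lens is a Riemannian manifold that is Euclidean outside a compact set. It is invisible in a direction if every ray arriving in that direction leaves along its original line. A nontrivial smooth lens cannot be invisible in all directions, and Bialy asked how many are possible. We show that, in every dimension, any finite set of directions is invisible for some nontrivial smooth isotropic lens, and that a plane lens with infinitely many invisible directions is flat. In every dimension, the invisible directions of a nontrivial isotropic lens form a null set. The construction also shows that no simple manifold is determined by the lens data of finitely many sources. The rigidity argument also shows that the flat annulus is scattering rigid, which was left open by Croke and Wen.
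\end{abstract}

\section{Introduction}

\subsection{Invisible lenses}
The Eaton lens sends each light ray around a full loop and releases it along the line on which it arrived. Its refractive index is infinite at the center. Wen \cite{wen} asked whether the singularity can be avoided. He showed that in the plane it cannot, as a case of his theorem that simple surfaces are scattering rigid. For metrics that join the Euclidean metric smoothly, the impossibility goes back to Michel \cite{michel} and Gromov \cite{gromov}. These theorems use the rays of every direction. Our subject is how many directions are really needed.

\begin{defn}
A \emph{lens} is a complete connected smooth Riemannian manifold $N$ of dimension $n\ge2$ in which the complement of a compact set is identified isometrically with the complement of a ball in $\real^n$. It is \emph{trivial} if some isometry $N\to\real^n$ is the identity outside a compact set. It is \emph{isotropic} if $N=\real^n$ with the metric $\nu^2g_0$, where $g_0$ is Euclidean and the refractive index $\nu>0$ equals $1$ outside a compact set.
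\end{defn}

No assumption is made on topology, trapping or conjugate points. Each oriented line, followed in from infinity, continues as a geodesic of $N$. If that geodesic returns to infinity, it does so along another oriented line. This defines the \emph{scattering map} $S$, a smooth map on an open subset of the manifold of oriented lines.

\begin{defn}
A lens is \emph{invisible in the direction} $\omega\in S^{n-1}$ if $S$ fixes every line with direction $\omega$. It is \emph{invisible to order $k$} in that direction if $S$ and the identity have the same $(k-1)$-jet at every such line.
\end{defn}

Order $1$ is plain invisibility. Order $2$ says that nearby rays are also restored in the paraxial approximation. Travel times are not part of the definition. Since geodesics can be reversed, we count $\omega$ and $-\omega$ as one direction.

\subsection{The number of invisible directions}
\begin{thm}[Bialy \cite{bialy}]
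There are nontrivial lenses on $\real^n$ with $n(n+1)/2$ invisible directions.
\end{thm}

\begin{ques}[Bialy \cite{bialy}]\label{ques:bialy}
How many invisible directions can a nontrivial lens have? What if it is isotropic?
\end{ques}

Our first result shows that there is no finite bound, and that the directions may be prescribed.

\begin{thm}\label{thm:exist}
For every $n\ge2$ and every finite set $\Omega\subset S^{n-1}$, there is a nontrivial isotropic lens that is invisible in all directions of $\Omega$. The function $\nu-1$ can be taken to be supported in any given ball and arbitrarily small in any given $C^k$ norm.
\end{thm}

In the plane this cannot be improved, even with anisotropic metrics and arbitrary topology.

\begin{thm}\label{thm:plane}
A two-dimensional lens is trivial if it is invisible
\begin{enumerate}
\item in infinitely many directions, or
\item to order $4$ in one direction, or
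\item to order $2$ in two nonparallel directions.
\end{enumerate}
\end{thm}

Together these theorems settle Question \ref{ques:bialy} in the plane.

\begin{cor}
A set of directions in the plane is invisible for some nontrivial lens if and only if it is finite.
\end{cor}

For isotropic lenses, the order of invisibility in Theorem \ref{thm:exist} is sharp in every dimension.

\begin{thm}\label{thm:iso}
An isotropic lens that is invisible to order $2$ in one direction has $\nu\equiv1$. The invisible directions of a nontrivial isotropic lens lie in finitely many smooth hypersurfaces of $S^{n-1}$, and so have measure zero.
\end{thm}

\begin{rem}
The linear model is the theorem of Smith--Solmon--Wagner \cite{ssw}: a compactly supported function is determined by its X-rays in any infinite set of directions, and by no finite set. It does not predict Theorem \ref{thm:plane}(2), (3) or the first part of Theorem \ref{thm:iso}, whose linearizations are false. For piecewise smooth plane mirror bodies, Plakhov--Roshchina \cite{pr} proved that the number of invisible directions is finite. Oksanen--Rakesh--Salo \cite{ors} showed that measurements of plane \emph{waves} in finitely many directions detect any departure from flatness. By Theorem \ref{thm:exist}, their rays alone do not.
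\end{rem}

\begin{rem}
We do not obtain a full classification for $n\ge3$. There an anisotropic lens can have infinitely many invisible directions: for $dx_1^2+\dots+dx_{n-1}^2+c(x)\,dx_n^2$, all lines perpendicular to $e_n$ are geodesics. We do not decide whether an isotropic lens can have infinitely many, or an anisotropic lens an open set of them.
\end{rem}

\subsection{Simple manifolds}
A compact Riemannian manifold $M$ is \emph{simple} if its boundary is strictly convex and its exponential map at each point is a diffeomorphism onto $M$. This condition is open in the $C^2$ topology. The \emph{lens data of a source} $z\in\partial M$ assign to each inward unit vector at $z$ the exit vector and the length of its geodesic. Michel \cite{michel} conjectured that the data of all sources determine a simple manifold, and Pestov--Uhlmann \cite{pu} proved this for surfaces. Finitely many sources never suffice, even within a conformal class.

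\begin{thm}\label{thm:simple}
Let $(M,g)$ be a simple manifold of dimension $n\ge2$, and let $Z\subset\partial M$ be finite. Then there is a simple metric $\hat g$ conformal to $g$ that has the same lens data as $g$ for every source in $Z$, but is not isometric to $g$ by a map fixing $\partial M$. The difference $\hat g-g$ can be taken to be supported in any given open set and arbitrarily small in any given $C^k$ norm.
\end{thm}

\subsection{The flat annulus}
Two compact connected manifolds with isometrically identified boundaries have the same \emph{scattering data} if geodesics entering at corresponding vectors first return to the boundary at corresponding vectors. A manifold is \emph{scattering rigid} if every such identification extends to an isometry.

Croke \cite{croke} proved that the flat product $D^n\times S^1$ is scattering rigid for $n\ge2$. For $n=1$, Croke--Herreros \cite{ch} proved rigidity when the lengths of geodesics are also given, and Croke--Wen \cite{cw} record the problem without lengths as open.

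\begin{thm}\label{thm:annulus}
The flat annulus $[0,h]\times\real/\ell\integer$ is scattering rigid.
\end{thm}

\subsection{Scheme of the proof}
In section \ref{sec:fronts} we show that the rays of an invisible direction foliate the lens. They are then the gradient lines of a solution $\varphi$ of the eikonal equation. Invisibility to order $k$ says that $k$ derivatives of $\varphi$ with respect to the direction are Euclidean outside the lens.

By Stokes' theorem, wedge products of the differentials of these derivatives have Euclidean integrals. In section \ref{sec:rigid} we combine them into nonnegative integrands with integral zero. Section \ref{sec:annulus} applies the same identities to the annulus. Integrating wedge products of differentials of distance functions is a familiar device in filling problems, as in Ivanov \cite{ivanov}, and the use of H\"older's inequality recalls the proof of conformal rigidity in Croke \cite{croke91}.

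Section \ref{sec:construct} contains the construction. A small rapid oscillation of the refractive index has almost no linear effect on rays that cross its crests. It does have a quadratic mean effect, which is strongest on rays nearly parallel to the crests. For finitely many families of rays, such effects can cancel any small error. Appendix \ref{sec:limit} iterates this cancellation and obtains a smooth limit. The use of oscillations and smoothing follows Nash \cite{nash54,nash56}, and the repeated correction of the mean error is in the spirit of K\"all\'en \cite{kallen}.

\section{Wave fronts}\label{sec:fronts}
In this section $N$ is a lens. Choose $R$ so that $N$ is the union of a compact set $K$ and $\{|x|>R\}$, with Euclidean metric near $\{|x|\ge R\}$. A geodesic that leaves $K$ never returns to it. Put $D=K\cup\{R<|x|\le2R\}$, and let $B$ be the closed Euclidean ball of radius $2R$.

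For $\omega\in S^{n-1}$ and $x\in\real^n$, let $\gamma_{\omega,x}$ be the geodesic equal to $x+t\omega$ for $t\ll0$. Define $F_\omega(x)=\gamma_{\omega,x}(0)$. This is smooth in $(\omega,x)$, and $F_\omega(x+t\omega)=\gamma_{\omega,x}(t)$. A Lorentzian relative of the next statement appears in \cite{ors}.

\begin{prop}\label{prop:foliate}
$N$ is invisible in the direction $\omega$ if and only if $F_\omega(x)=x$ for all $|x|>R$. In that case $F_\omega:\real^n\to N$ is a diffeomorphism.
\end{prop}
\begin{proof}
The condition clearly implies invisibility. Conversely, suppose $N$ is invisible in the direction $\omega$. For $y\perp\omega$, the geodesic $\gamma_{\omega,y}$ runs from the hyperplane $\{x\cdot\omega=-2R\}$ to $\{x\cdot\omega=2R\}$ and is perpendicular to both. Its length between them is smooth in $y$, and is constant by the first variation formula. Taking $|y|>R$ shows that the constant is $4R$. Hence $\gamma_{\omega,y}(t)=y+t\omega$ whenever $|y+t\omega|>R$, and $\gamma_{\omega,y}(t)\in K$ otherwise.

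Consider the index form of $\gamma_{\omega,y}|_{[-2R,2R]}$ on normal fields that are free at the first hyperplane and vanish at the other end. Its kernel consists of those Jacobi fields $\partial_v\gamma_{\omega,y}$, $v\perp\omega$, that vanish at $t=2R$. Such a field equals $v$ there, so the kernel is zero. The index is therefore locally constant in $y$, and it is zero for $|y|>R$. By the Morse index theorem, the first hyperplane has no focal points along any of these geodesics.

Thus $F_\omega$ is a proper local diffeomorphism, hence a covering. A point outside $K$ has one preimage, so $F_\omega$ is a diffeomorphism.
\end{proof}

In particular, the set of invisible directions is closed.

\begin{prop}\label{prop:jets}
Suppose $N$ is invisible to order $k$ in the direction $\omega$, and put $G=F_\omega^{-1}$. For $\omega'$ near $\omega$ there are functions $\varphi_{\omega'}$ on a neighborhood of $D$, smooth in $\omega'$, with the following properties.
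\begin{enumerate}
\item $|d\varphi_{\omega'}|=1$, and the gradient lines of $\varphi_{\omega'}$ are the geodesics $\gamma_{\omega',x}$.
\item $\varphi_\omega=\omega\cdot G$, and the derivative of $\varphi_{\omega'}$ at $\omega'=\omega$ in a direction $e\perp\omega$ is $e\cdot G$.
\item For $x$ near $\partial D$, the functions $\omega'\mapsto\varphi_{\omega'}(x)$ and $\omega'\mapsto\omega'\cdot x$ have the same $k$-jet at $\omega$.
\end{enumerate}
\end{prop}
\begin{proof}
For $\omega'$ near $\omega$, the map $F_{\omega'}$ embeds $\{|x|\le3R\}$, and the image contains a fixed neighborhood of $D$. Let $G_{\omega'}$ be the inverse, and put $\varphi_{\omega'}=\omega'\cdot G_{\omega'}$.

For a variation through unit speed geodesics, the inner product of the variation field with the velocity is constant along the geodesic, so it can be computed for $t\ll0$. Varying $x$ in $\gamma_{\omega',x}$ gives (1). Next let $\omega(s)$ be a curve of unit vectors. The variation field of $\gamma_{\omega(s),x}$ is perpendicular to the geodesic. Differentiating $\varphi_{\omega(s)}(F_{\omega(s)}(x))=\omega(s)\cdot x$ therefore gives
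\begin{equation}\label{eq:deriv}
\partial_s\varphi_{\omega(s)}=\dot\omega(s)\cdot G_{\omega(s)},
\end{equation}
which proves (2).

Let $x$ be near $\partial D$ and let $\omega(0)=\omega$. The point $x$ lies on the incoming or the outgoing line of the geodesic whose incoming line is $G_{\omega(s)}(x)+\real\omega(s)$. These two lines differ by $O(|s|^k)$. Hence the component of $G_{\omega(s)}(x)-x$ perpendicular to $\omega(s)$ is $O(|s|^k)$. By \eqref{eq:deriv}, the function $\varphi_{\omega(s)}(x)-\omega(s)\cdot x$ has derivative $O(|s|^k)$. It vanishes at $s=0$, and (3) follows.
\end{proof}

Orient $D$ by $G$. If functions $f_1,\dots,f_n$ on $D$ agree near the boundary with functions $\bar f_1,\dots,\bar f_n$ on $B$, then Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_Ddf_1\wedge\dots\wedge df_n=\int_Bd\bar f_1\wedge\dots\wedge d\bar f_n.
\end{equation}

\section{Rigid lenses}\label{sec:rigid}
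We keep the notation of section \ref{sec:fronts}, and prove Theorems \ref{thm:plane} and \ref{thm:iso}.

\subsection{Plane lenses}
On an oriented surface, let $i$ denote rotation of covectors by $\pi/2$. For a unit covector $\xi$ and complex numbers $a,b$, we have $a\xi\wedge b\xi=\im(\bar ab)\,dA$. If $\xi(s)$ is a family of unit $1$-forms, then $\xi'=iu\xi$ for a real function $u$, where primes denote derivatives in $s$.

\begin{lem}\label{lem:wedge}
For such a family,
\[
\xi\wedge\xi'=u\,dA,\qquad \xi'\wedge\xi''=u^3\,dA,
\]
\[
4\,\xi''\wedge\xi'''+\xi'\wedge\xi''''=3\,(u^5+5uu'^2)\,dA.
\]
\end{lem}
\begin{proof}
Differentiating $\xi'=iu\xi$ gives
\begin{align*}
\xi''&=(-u^2+iu')\,\xi,\\
\xi'''&=\big(-3uu'+i(u''-u^3)\big)\,\xi,\\
\xi''''&=\big(u^4-4uu''-3u'^2+i(u'''-6u^2u')\big)\,\xi.
\end{align*}
The first two identities follow at once. For the third, we have
\[
\xi''\wedge\xi'''=(u^5+3uu'^2-u^2u'')\,dA,\qquad
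\xi'\wedge\xi''''=(-u^5+3uu'^2+4u^2u'')\,dA.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Put $\omega(s)=(\cos s,\sin s)$ and $A=\Area(B)$. Near an invisible direction $\omega(s_0)$, let $\xi(s)=d\varphi_{\omega(s)}$. By Proposition \ref{prop:jets}(2), $\xi(s_0)$ and $\xi'(s_0)$ are the differentials of the components of $G$ in a positive orthonormal basis. Hence $u>0$ at $s_0$. If $u\equiv1$ at $s_0$, then these two forms are orthonormal, so $G$ is an isometry and the lens is trivial. In the Euclidean plane $u\equiv1$.

\emph{Case (2).} By Proposition \ref{prop:jets}(3), \eqref{eq:stokes} and Lemma \ref{lem:wedge}, at $s=s_0$ we have
\[
\int_Du\,dA=\int_Du^3\,dA=\int_D(u^5+5uu'^2)\,dA=A.
\]
Therefore
\[
\int_D\big(u(u^2-1)^2+5uu'^2\big)\,dA=A-2A+A=0,
\]
and $u\equiv1$.

\emph{Case (1).} Take distinct invisible directions $\omega(s_j)$ with $s_j\to s_0$. Then $\omega(s_0)$ is invisible. Describe a line by its angle $s$ and its signed distance $c$ from the origin. The smooth function $S(s,c)-(s,c)$ vanishes when $s=s_j$, for every $c$. By Rolle's theorem all its derivatives vanish at $s=s_0$. So case (2) applies.

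\emph{Case (3).} Label the directions so that $0<s_2-s_1<\pi$, and put $a=\sin(s_2-s_1)>0$ and $b=\cos(s_2-s_1)$. Let $u_j$ be the function $u$ at $s_j$, and write $\xi(s_2)=e^{i\Delta}\xi(s_1)$. If $\sin\Delta$ vanished somewhere, one geodesic would belong to both directions, which is impossible. So $\sin\Delta>0$ on $D$, as it is near $\partial D$.

Apply \eqref{eq:stokes} to the first two forms of Lemma \ref{lem:wedge}, and to $\xi'(s_1)\wedge\xi(s_2)$, $\xi(s_1)\wedge\xi'(s_2)$ and $\xi'(s_1)\wedge\xi'(s_2)$. We obtain
\[
\int_Du_j=\int_Du_j^3=A,\qquad\int_Du_j\cos\Delta=Ab,\qquad\int_Du_1u_2\sin\Delta=Aa.
\]
The nonnegative function
\[
\sum_{j=1}^2u_j\big((au_j-\sin\Delta)^2+(b-\cos\Delta)^2\big)+2a(u_1-u_2)^2\sin\Delta
\]
expands to
\[
a^2(u_1^3+u_2^3)+(1+b^2-2b\cos\Delta)(u_1+u_2)-4au_1u_2\sin\Delta .
\]
Its integral is $2A(1-a^2-b^2)=0$. Hence $\cos\Delta=b$, $\sin\Delta=a$ and $u_1\equiv1$.
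\end{proof}

\subsection{Isotropic lenses}
Here $D=B$, and gradients, norms and volumes are Euclidean.

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Suppose the lens is invisible to order $2$ in the direction $e_1$, and write $G=(\varphi,y_2,\dots,y_n)$. For $j\ge2$, the first derivative of $\varphi_{\omega'}$ at $s=0$ along the circle $\omega'=e_1\cos s+e_j\sin s$ is $y_j$. Let $z$ be the sum over $j$ of the second derivatives. Near $\partial B$ we have $z=-(n-1)x_1$. Differentiating $|\nabla\varphi_{\omega'}|^2=\nu^2$ gives
\[
\nabla\varphi\cdot\nabla y_j=0,\qquad\nabla\varphi\cdot\nabla z=-\sum_j|\nabla y_j|^2.
\]
Put $W=|dy_2\wedge\dots\wedge dy_n|$. Since $G$ preserves orientation, every function $f$ satisfies
\[
df\wedge dy_2\wedge\dots\wedge dy_n=W\nu^{-1}\,(\nabla f\cdot\nabla\varphi)\,dx.
\]
Use \eqref{eq:stokes} with $f=\varphi$, $f=x_1$ and $f=z$. In the last case, Hadamard's inequality and the arithmetic--geometric mean inequality give $\sum_j|\nabla y_j|^2\ge(n-1)W^{2/(n-1)}$. The results are
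\[
\int_B\nu W=|B|,\qquad\int_BW\ge|B|,\qquad\int_B\nu^{-1}W^{\frac{n+1}{n-1}}\le|B|.
\]
The first and third give $\int_BW^{n/(n-1)}\le|B|$ by Cauchy--Schwarz. With the second, this forces equality in H\"older's inequality, so $W\equiv1$. Then $\int_B(\nu+\nu^{-1}-2)\le0$, and $\nu\equiv1$.

Now let $\omega$ be an invisible direction of a nontrivial isotropic lens. By what we have just proved, $dS$ is not the identity at some line $x+\real\omega$. It is the identity on variations through lines of direction $\omega$. So, in local coordinates on the space of lines, some component of
\[
\omega'\mapsto S(x+\real\omega')-(x+\real\omega')
\]
has nonzero differential at $\omega$. Its zero set near $\omega$ is a smooth hypersurface containing all nearby invisible directions. The set of invisible directions is compact, so finitely many such hypersurfaces cover it.
\end{proof}

\section{The flat annulus}\label{sec:annulus}
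In this section $N$ is a compact connected surface with the scattering data of $[0,h]\times\real/\ell\integer$. Its boundary circles $\partial_0N$ and $\partial_1N$ carry the coordinate $y\in\real/\ell\integer$. Put $A=h\ell$.

For $|s|<\pi/2$, let $\gamma_{y,s}$ be the unit speed geodesic entering $\partial_0N$ at $y$ with tangential velocity $\sin s$. It stays in the interior until it meets $\partial_1N$ at $y+h\tan s$, again with tangential velocity $\sin s$. By transversality its length $T$ is smooth in $(y,s)$. The first variation formula gives $dT=\sin s\,d(h\tan s)$, so
\[
T=\frac h{\cos s}+L
\]
for a constant $L$. The difficulty is that $L$ might not vanish.

\begin{prop}\label{prop:annulus}
For each $s$, the map $(t,y)\mapsto\gamma_{y,s}(t)$ is a diffeomorphism from $[0,T]\times\real/\ell\integer$ onto $N$.
\end{prop}
\begin{proof}
The normal component of the Jacobi field $\partial_y\gamma_{y,s}$ has length $\cos s\neq0$ at both ends. Its zeros are simple, so their number does not depend on $(y,s)$. A shortest curve from $\partial_0N$ to $\partial_1N$ meets the boundary only at its ends, and does so perpendicularly. It is therefore some $\gamma_{y,0}$, and it has no interior focal point of $\partial_0N$. So the number of zeros is $0$.

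The map is thus a local diffeomorphism. It takes the interior to the interior and the boundary bijectively to the boundary. Hence it is a covering with one sheet.
\end{proof}

Write $(t_s,y_s)$ for the inverse map, and orient $N$ by $dt_0\wedge dy_0$. The unit covector field dual to the geodesics $\gamma_{y,s}$ is
\[
\xi(s)=dt_s+\sin s\,dy_s.
\]
Differentiate $(t_s+y_s\sin s)(\gamma_{y,s}(t))=t+y\sin s$ in $s$. The field $\partial_s\gamma_{y,s}$ is perpendicular to the geodesic, so we get $\xi'(s)=\cos s\,dy_s$. Hence $\xi'=iu\xi$ with $u>0$.

\begin{prop}\label{prop:pairing}
$\displaystyle\int_N\xi(s)\wedge\xi(r)=A\sin(r-s)+L\ell(\sin r-\sin s)$.
\end{prop}
\begin{proof}
Lift $y_s-y_0$ to a real function that is continuous in $s$ and zero at $s=0$. It equals $0$ on $\partial_0N$ and $-h\tan s$ on $\partial_1N$. Then $\xi(s)=df_s+\sin s\,dy_0$, where $f_s=t_s+(y_s-y_0)\sin s$. This function equals $0$ on $\partial_0N$ and $h\cos s+L$ on $\partial_1N$. By Stokes' theorem the integral is
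\[
\ell\big((h\cos s+L)\sin r-(h\cos r+L)\sin s\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:annulus}]
Differentiating Proposition \ref{prop:pairing} and using Lemma \ref{lem:wedge} gives
\begin{equation}\label{eq:moments}
\int_Nu(s)\,dA=A+L\ell\cos s,\qquad\int_Nu(s)^3\,dA=A.
\end{equation}
For $s<0$ put $\Delta_s=\int_s^{-s}u$, so that $\xi(-s)=e^{i\Delta_s}\xi(s)$. Differentiate Proposition \ref{prop:pairing} in $s$ and then set $r=-s$. This gives $\int_Nu(s)\cos\Delta_s\,dA=A\cos2s+L\ell\cos s$. Therefore
\begin{equation}\label{eq:grazing}
\int_Nu(s)(1+\cos\Delta_s)\,dA\to0\qquad\text{as }s\to-\pi/2.
\end{equation}

Let $\Theta=\int_{-\pi/2}^{\pi/2}u\,ds>0$ be the total turning angle at a point of $N$. For small $\varepsilon>0$ put $E_\varepsilon=\{\Theta>\pi-\varepsilon\}$. Outside $E_\varepsilon$ we have $1+\cos\Delta_s\ge1-\cos\varepsilon$. So \eqref{eq:moments} and \eqref{eq:grazing} give $\int_{E_\varepsilon}u(s)\,dA\to A$. By H\"older's inequality, $A\le A^{1/3}\Area(E_\varepsilon)^{2/3}$. Letting $\varepsilon\to0$, we find that $E=\{\Theta\ge\pi\}$ has area at least $A$.

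Applying H\"older's inequality in $s$, we get
\[
\pi A=\int_N\int_{-\pi/2}^{\pi/2}u^3\,ds\,dA\ge\frac1{\pi^2}\int_N\Theta^3\,dA\ge\pi A+\frac1{\pi^2}\int_{N\setminus E}\Theta^3\,dA.
\]
So equality holds throughout. At almost every point, $\Theta=\pi$ and $u$ is constant in $s$. Hence $u\equiv1$, and \eqref{eq:moments} gives $L=0$. The forms $\xi(0)=dt_0$ and $\xi'(0)=dy_0$ are then orthonormal. Thus $(t_0,y_0)$ is an isometry onto $[0,h]\times\real/\ell\integer$ that extends the identification of the boundaries.
\end{proof}

\section{Constructing invisible lenses}\label{sec:construct}
In this section $g$ is any smooth metric near $0\in\real^n$, and $\ip\cdot\cdot$ is its inner product on covectors. Theorems \ref{thm:exist} and \ref{thm:simple} will follow from a local statement.

\begin{prop}\label{prop:local}
For $j=1,\dots,J$, let $(\varphi_j,y_j)$ be coordinates near $0$ with values in $\real\times\real^{n-1}$, such that
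\[
\ip{d\varphi_j}{d\varphi_j}=1,\qquad\ip{d\varphi_j}{dy_j}=0.
\]
Suppose the covectors $d\varphi_j(0)$ are pairwise nonparallel. Then there are smooth functions $\hat\varphi_j$, $\hat y_j$ and $V$, with $V(0)>0$, such that for every $j$
\[
\ip{d\hat\varphi_j}{d\hat\varphi_j}=1+V,\qquad\ip{d\hat\varphi_j}{d\hat y_j}=0.
\]
The functions $\hat\varphi_j-\varphi_j$, $\hat y_j-y_j$ and $V$ can be taken to have compact support in any given neighborhood of $0$, and to be arbitrarily small in any given $C^k$ norm.
\end{prop}

\subsection{The mean effect of an oscillation}
We first write the system as a single equation. Give $\real\times\real^{n-1}$ the commutative product $(a,v)(a',v')=(aa',av'+a'v)$, and let $\cA$ be the direct sum of $J$ copies of this algebra. Write $[\,\cdot\,]$ for the projection of $\cA$ onto the vector space $\bar\cA=\cA/\real1$. Extend $\ip\cdot\cdot$ bilinearly to covectors with values in $\cA$ or $\cA\otimes\mathbb C$.

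The given functions form one $\cA$-valued function $\Phi^0=(\varphi_j,y_j)_j$, with $\ip{d\Phi^0}{d\Phi^0}=1$. The system in Proposition \ref{prop:local} says that $\ip{d\Phi}{d\Phi}$ is a scalar function, that is,
\[
E(\Phi):=[\ip{d\Phi}{d\Phi}]=0.
\]
For an $\cA$-valued covector $P$ at a point $x$, and a real covector $\eta$, put
\[
\sigma(\eta)=2\ip P\eta\in\cA,\qquad q(\eta)=\big[\ip\eta\eta\,\sigma(\eta)^{-2}\big]\in\bar\cA,
\]
where $q$ is defined when $\sigma(\eta)$ is invertible. The vector $q(\eta)$ will be the mean effect of an oscillation with conormal $\eta$.

\begin{lem}\label{lem:cone}
There are covectors $\eta_1,\dots,\eta_p$, a number $Q\ge2$, and a compact neighborhood $\cN$ of $(0,d\Phi^0(0))$, such that the following hold for $(x,P)$ near $\cN$.
\begin{enumerate}
\item $\sigma(\eta)$ is invertible for all $\eta$ in $H=\{\eta_\alpha+t\eta_\beta:|t|\le1/Q,\ 1\le\alpha,\beta\le p\}$.
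\item There are numbers $c_\alpha>0$ and linear functionals $\Gamma_\alpha$ on $\bar\cA$, smooth in $(x,P)$, with
\[
\sum_\alpha c_\alpha q(\eta_\alpha)=0,\qquad\sum_\alpha\Gamma_\alpha(e)\,q(\eta_\alpha)=e\quad\text{for all }e\in\bar\cA.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Work first at $(0,d\Phi^0(0))$. Put $s_j=\ip{d\varphi_j}\eta$ and $v_j=\ip{dy_j}\eta$. Then $\sigma(\eta)$ is invertible exactly when all $s_j\ne0$, and the $j$th component of $\sigma(\eta)^{-2}$ is $\frac14(s_j^{-2},-2s_j^{-3}v_j)$.

Suppose a linear functional on $\bar\cA$ is nonnegative on every $q(\eta)$. It is described by numbers $a_j$ with $\sum_ja_j=0$, and by covectors $w_j$ in the span of the components of $dy_j$, so that $w_j\perp d\varphi_j$. Nonnegativity says that
\[
\sum_j\big(a_js_j^{-2}-2\ip{w_j}\eta s_j^{-3}\big)\ge0 .
\]
Fix $j$. Since the $d\varphi_l$ are nonparallel, we can choose $\eta_*\perp d\varphi_j$ that is perpendicular to no other $d\varphi_l$. If $w_j\neq0$, we can also arrange $\ip{w_j}{\eta_*}\ne0$. Put $\eta=\eta_*+t\,d\varphi_j$ and let $t\to0$ from both sides. The term of order $t^{-3}$ changes sign, so $w_j=0$. The term of order $t^{-2}$ then gives $a_j\ge0$. As $\sum_ja_j=0$, the functional is zero.

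So the convex cone generated by the $q(\eta)$ is all of $\bar\cA$, and finitely many $q(\eta_\alpha)$ already generate it. Expressing $-\sum_\alpha q(\eta_\alpha)$ with nonnegative coefficients gives a relation $c^0$ whose coefficients are all positive. For nearby $(x,P)$, the linear map $\mathsf q:c\mapsto\sum_\alpha c_\alpha q(\eta_\alpha)$ remains surjective. Take $\Gamma=\mathsf q^*(\mathsf q\mathsf q^*)^{-1}$ and $c=c^0-\Gamma\mathsf qc^0$. Then (2) holds if $\cN$ is small, and (1) holds if also $Q$ is large.
\end{proof}

\subsection{Cancelling an error}
Let $B_r$ be the closed coordinate ball of radius $r$ about $0$. Fix $r_0,\kappa>0$ such that $B_{r_0}$ lies in the given neighborhood, and such that $(x,d\Phi^0(x)+P)\in\cN$ whenever $x\in B_{r_0}$ and $|P|\le2\kappa$.

Let $\|f\|_k$ be the supremum on $B_{r_0}$ of the derivatives of $f$ of order exactly $k$. We write $f=O(a)$ if $\|f\|_0\le Ca$, and
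\[
f=O_\mu(a)\quad\text{if}\quad\|f\|_k\le C_k\,a\,\mu^k\text{ for all }k\ge0.
\]
Constants may depend on the data fixed above, on the integer $m$ below, and on the constants in the hypotheses. They never depend on $\mu$, $\delta$ or $r$.

\begin{lem}\label{lem:step}
Let $m\ge1$ be an integer, and let $\mu\ge1$, $0<\delta\le1$ and $r_0/2\le r<r_0-1/\mu$. Put $\Lambda=\mu\delta^{-1/m}$. Suppose that $(x,d\Phi(x))\in\cN$ on $B_{r_0}$ and that $d\Phi=O_\mu(1)$. Let $e=O_\mu(\delta)$ be an $\bar\cA$-valued function supported in $B_r$. Then there is a smooth $\cA$-valued function $\psi$, supported in $B_{r+1/\mu}$, with
\[
d\psi=O_\Lambda(\delta^{1/2}),\qquad e+\big[2\ip{d\Phi}{d\psi}+\ip{d\psi}{d\psi}\big]=O(\delta^{3/2}).
\]
Moreover, the value of $2\ip{d\Phi}{d\psi}$ at $0$ is within $C\delta$ of a scalar $a\ge\delta^{1/2}/C$.
\end{lem}
\begin{proof}
Put $\rho=\delta^{1/m}=\mu/\Lambda$ and $X=2\ip{d\Phi}{d\,\cdot\,}$. Evaluate $\sigma$, $q$, $c_\alpha$ and $\Gamma_\alpha$ at $(x,d\Phi(x))$. Call a constant covector $\zeta$ \emph{admissible} if $\zeta=\lambda\eta$ with $\eta\in H$ and $\Lambda\le\lambda\le2Q^{mp}\Lambda$.

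\emph{Oscillating solutions.} Let $\zeta=\lambda\eta$ be admissible, and let $a=O_\mu(s)$ take values in $\cA\otimes\mathbb C$. Let $Z$ be multiplication by $(i\lambda\sigma(\eta))^{-1}$, and define
\[
w(\zeta,a)=e^{i\zeta\cdot x}\,b,\qquad b=\sum_{l=0}^{m-1}(-ZX)^lZa.
\]
Its support lies in that of $a$. We have $Xw=e^{i\zeta\cdot x}(Z^{-1}b+Xb)$, and the sum telescopes to
\[
Z^{-1}b+Xb=a+X(-ZX)^{m-1}Za.
\]
Each pair of factors $X$ and $Z$ gains a factor $\rho$, and $\rho^m=\delta$. Hence
\begin{align}
Xw(\zeta,a)&=e^{i\zeta\cdot x}a+O(\delta s),\label{eq:solve}\\
dw(\zeta,a)&=e^{i\zeta\cdot x}\beta,\qquad\beta=\eta\,\sigma(\eta)^{-1}a+O_\mu(\rho s).\label{eq:beta}
\end{align}

\emph{The mean error.} Put $e_0=e$. For $0\le l<m$, suppose that $e_l=O_\mu(\delta\rho^l)$ is supported in $B_{r+l/(m\mu)}$. Choose a cutoff $\chi_l=O_\mu(1)$, with $0\le\chi_l\le1$, that equals $1$ on this ball and is supported in $B_{r+(l+1)/(m\mu)}$. Choose a constant $K_l\ge1$ with $|\Gamma_\alpha(e_l)|\le\frac12K_l\delta\rho^lc_\alpha$ for all $\alpha$. Define real amplitudes and frequencies by
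\[
a_{l\alpha}=\chi_l\big(2K_l\delta\rho^lc_\alpha-2\Gamma_\alpha(e_l)\big)^{1/2},\qquad\zeta_{l\alpha}=\Lambda Q^{lp+\alpha}\eta_\alpha.
\]
The radicand is comparable to $\delta\rho^l$, so $a_{l\alpha}=O_\mu((\delta\rho^l)^{1/2})$. By Lemma \ref{lem:cone}(2),
\[
\tfrac12\sum_\alpha a_{l\alpha}^2\,q(\eta_\alpha)=-\chi_l^2e_l=-e_l.
\]
Let $\beta_{l\alpha}$ be given by \eqref{eq:beta} for $w(\zeta_{l\alpha},a_{l\alpha})$. Then
\[
e_{l+1}:=e_l+\tfrac12\sum_\alpha\big[\ip{\beta_{l\alpha}}{\bar\beta_{l\alpha}}\big]=O_\mu(\delta\rho^{l+1}),
\]
and $e_{l+1}$ is supported in $B_{r+(l+1)/(m\mu)}$. After $m$ steps, $e_m=O(\delta^2)$.

Put $\psi_1=\sum_{l,\alpha}\re w(\zeta_{l\alpha},a_{l\alpha})$. Then $d\psi_1=O_\Lambda(\delta^{1/2})$, and \eqref{eq:solve} gives
\begin{equation}\label{eq:scalar}
X\psi_1=\sum_{l,\alpha}a_{l\alpha}\cos(\zeta_{l\alpha}\cdot x)+O(\delta^{3/2}).
\end{equation}
The sum is a scalar, so $[X\psi_1]=O(\delta^{3/2})$.

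\emph{The oscillating error.} Expanding the square gives
\[
\ip{d\psi_1}{d\psi_1}=\tfrac12\sum_{l,\alpha}\ip{\beta_{l\alpha}}{\bar\beta_{l\alpha}}+\sum_\zeta\re\big(e^{i\zeta\cdot x}f_\zeta\big),\qquad f_\zeta=O_\mu(\delta).
\]
The second sum has a bounded number of terms. Each $\zeta$ in it is twice some $\zeta_{l\alpha}$, or the sum or difference of two distinct ones, with the higher power of $Q$ written first. All of these are admissible. Put $\psi_2=-\sum_\zeta\re w(\zeta,f_\zeta)$. Then $d\psi_2=O_\Lambda(\delta)$, and $X\psi_2$ cancels the second sum up to $O(\delta^2)$.

For $\psi=\psi_1+\psi_2$ we obtain
\[
e+[X\psi+\ip{d\psi}{d\psi}]=e_m+O(\delta^{3/2})=O(\delta^{3/2}).
\]
Finally, at $x=0$ every term of the sum in \eqref{eq:scalar} is nonnegative, and $a_{01}(0)\ge(\delta c_1)^{1/2}$. Since $X\psi_2=O(\delta)$, the last assertion follows.
\end{proof}

Appendix \ref{sec:limit} derives Proposition \ref{prop:local} by iterating Lemma \ref{lem:step}.

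\subsection{From eikonals to rays}
\begin{proof}[Proof of Theorems \ref{thm:exist} and \ref{thm:simple}]
For Theorem \ref{thm:exist}, let $\omega_1,\dots,\omega_J$ represent $\Omega$ up to sign. Take $g=g_0$ and $\varphi_j=\omega_j\cdot x$, and let $y_j$ be linear coordinates on $\omega_j^\perp$. Center the construction at any point of the given ball.

For Theorem \ref{thm:simple}, write $Z=\{z_1,\dots,z_J\}$. Take $\varphi_j=d(z_j,\cdot)$, and let $y_j$ be coordinates for the initial direction of the geodesic from $z_j$. The covectors $d\varphi_j$ and $d\varphi_l$ are parallel only on the geodesic joining $z_j$ to $z_l$. Center the construction at an interior point of the given open set that is on none of these geodesics.

In both cases, the rays that we want to preserve are the gradient lines of the $\varphi_j$. Apply Proposition \ref{prop:local} in a small ball $U$ on which every $(\varphi_j,y_j)$ is a coordinate system, and put $\hat g=(1+V)g$. The perturbations are $C^1$-small and compactly supported in $U$. So
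\[
H_j=(\varphi_j,y_j)^{-1}\circ(\hat\varphi_j,\hat y_j)
\]
is a diffeomorphism of $U$ that extends by the identity.

The $g$-gradient of $\varphi_j$ is the first coordinate field of $(\varphi_j,y_j)$. Likewise the $\hat g$-gradient of $\hat\varphi_j$ has unit length and is the first coordinate field of $(\hat\varphi_j,\hat y_j)$. Integral curves of a unit gradient field are geodesics. Hence $H_j^{-1}$ carries each ray of the $j$th family to a unit speed $\hat g$-geodesic, which coincides with that ray outside $U$, at the same times. This gives invisibility in the first case, and equality of the lens data in the second. If $V$ is $C^2$-small, then $\hat g$ is simple in the second case.

It remains to rule out an isometry $f$ from $\hat g$ to $g$ that is the identity outside a compact set, or on $\partial M$. In the second case $f$ is the identity near $\partial M$, because the metrics agree there. So in both cases $f$ is a conformal transformation of $g$ that is the identity on an open set. Such a map of a connected manifold is the identity: use holomorphic continuation if $n=2$, and the fact that conformal maps are determined by a $2$-jet if $n\ge3$ \cite{kobayashi}. Then $V\equiv0$, contradicting $V(0)>0$.
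\end{proof}

\appendix
\section{Passing to a smooth limit}\label{sec:limit}
We keep the notation of section \ref{sec:construct}. Each step of the iteration improves the error by a fixed power. It raises the frequency only by a power that tends to zero as $m$ grows, and this is what makes the limit smooth. We use the standard interpolation inequality for compactly supported functions,
\begin{equation}\label{eq:interp}
\|f\|_k\le C_{k,l}\,\|f\|_0^{1-k/l}\,\|f\|_l^{k/l},\qquad0\le k\le l.
\end{equation}

\begin{lem}\label{lem:stage}
For each $m\ge1$ there is $\theta(m)\in(0,2^{-m})$ with the following property. Let $0<\delta\le\theta(m)$, $\mu\ge1$ and $r_0/2\le r<r_0-1/\mu$. Let $\Psi$ be a smooth $\cA$-valued function, supported in $B_r$, with
\[
\|d\Psi\|_0\le\kappa,\qquad\|d\Psi\|_k\le\mu^k\ \ (1\le k\le m),\qquad\|E(\Phi^0+\Psi)\|_0\le\delta.
\]
Put $\mu'=\mu\delta^{-3/m}$. Then there is a smooth $\Psi'$, supported in $B_{r+1/\mu}$, with
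\[
\|d\Psi'-d\Psi\|_0\le\delta^{2/5},\qquad\|E(\Phi^0+\Psi')\|_0\le\delta^{5/4},
\]
and $\|d\Psi'\|_k\le(\mu')^k$ for $1\le k\le m+1$.
\end{lem}
\begin{proof}
Put $\mu_1=\mu\delta^{-1/m}\ge2\mu$. Fix a smooth kernel supported in the unit ball, with integral $1$ and vanishing moments of orders $1,\dots,m-1$. Let $\tilde\Psi$ be the mollification of $\Psi$ by this kernel at scale $1/\mu_1$. It is supported in $B_{r+1/\mu_1}$, and
\[
\|d\tilde\Psi-d\Psi\|_0\le C(\mu/\mu_1)^m=C\delta,\qquad d\tilde\Psi=O_{\mu_1}(1).
\]
All constants depend only on $m$ and the fixed data. For small $\delta$ we have $\|d\tilde\Psi\|_0\le2\kappa$.

The error $e=E(\Phi^0+\tilde\Psi)$ is supported in $B_{r+1/\mu_1}$. It satisfies $e=O(\delta)$ and $e=O_{\mu_1}(1)$. By \eqref{eq:interp} with $l=10k$, we get $e=O_{\mu_1}(\delta^{9/10})$.

Apply Lemma \ref{lem:step} to $\Phi^0+\tilde\Psi$ and $e$, with parameters $\mu_1$ and $\delta^{9/10}$, and put $\Psi'=\tilde\Psi+\psi$. Its support lies in $B_{r+2/\mu_1}\subset B_{r+1/\mu}$. With $\Lambda=\mu\delta^{-19/(10m)}$, we have
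\[
d\Psi'-d\Psi=O(\delta^{9/20}),\qquad E(\Phi^0+\Psi')=O(\delta^{27/20}),\qquad d\Psi'=O_\Lambda(1).
\]
Each exponent is strictly better than the one claimed, so the constants are absorbed when $\theta(m)$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $k_0\ge1$ be the order of the norm in which smallness is required. Put $m_0=150k_0$ and $\mu_*=\max(1,8/r_0)$, and let $\tau>0$ be small.

Apply Lemma \ref{lem:step} with $\Phi=\Phi^0$, $e=0$, $m=m_0$, $\mu=\mu_*$, $\delta=\tau$ and $r=r_0/2$. Call the result $\Psi_0$. It is supported in $B_{5r_0/8}$, and
\begin{equation}\label{eq:first}
\|d\Psi_0\|_k\le C_k\tau^{1/2-k/m_0},\qquad E(\Phi^0+\Psi_0)=O(\tau^{3/2}).
\end{equation}
For small $\tau$, it satisfies the hypotheses of Lemma \ref{lem:stage} with $m=m_0$, $\delta_0=\tau^{7/5}$ and $\mu_0=\mu_*\tau^{-2/m_0}$.

Now define $\Psi_{l+1}$ from $\Psi_l$ by Lemma \ref{lem:stage}, with parameters $m_l$, $\delta_l$ and $\mu_l$, where
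\[
\delta_{l+1}=\delta_l^{5/4},\qquad\mu_{l+1}=\mu_l\delta_l^{-3/m_l}.
\]
Put $m_{l+1}=m_l+1$ if $\delta_{l+1}\le\theta(m_l+1)$, and $m_{l+1}=m_l$ otherwise. Since $\delta_l\to0$, we have $m_l\to\infty$.

The hypotheses persist. Indeed $\mu_{l+1}\ge2\mu_l$, so $\sum_l1/\mu_l\le r_0/4$ and all supports lie in $B_{7r_0/8}$. Also, for small $\tau$,
\begin{equation}\label{eq:tail}
\sum_l\|d\Psi_{l+1}-d\Psi_l\|_0\le\sum_l\delta_l^{2/5}\le2\tau^{14/25},
\end{equation}
so $\|d\Psi_l\|_0\le\kappa$ for all $l$.

Define $\varepsilon_l$ by $\mu_{l+1}=\delta_l^{-\varepsilon_l}$. Then
\[
\varepsilon_l=\tfrac45\,\varepsilon_{l-1}+3/m_l,
\]
and $\varepsilon_0\le15/m_0$ for small $\tau$. Hence $\varepsilon_l\le15/m_0$ for all $l$, and $\varepsilon_l\to0$. Whenever $2k\le m_l$, inequality \eqref{eq:interp} between orders $0$ and $2k$ gives
\[
\|d\Psi_{l+1}-d\Psi_l\|_k\le C_k\,\delta_l^{1/5}\mu_{l+1}^k=C_k\,\delta_l^{1/5-k\varepsilon_l},
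\]
where $C_k$ does not depend on $l$ or $\tau$. So $\Psi_l$ converges in $C^\infty$ to a function $\Psi$ supported in $B_{7r_0/8}$, and $E(\Phi^0+\Psi)=0$.

For $k\le k_0$ we have $k\varepsilon_l\le1/10$ for every $l$. Together with \eqref{eq:first}, this shows that $d\Psi\to0$ in $C^{k_0}$ as $\tau\to0$. Let $(\hat\varphi_j,\hat y_j)$ be the components of $\Phi^0+\Psi$. The function
\[
V=2\ip{d\Phi^0}{d\Psi}+\ip{d\Psi}{d\Psi}
\]
is a scalar, is compactly supported, and is small in $C^{k_0}$. Finally, the last assertion of Lemma \ref{lem:step} and \eqref{eq:tail} give
\[
V(0)\ge\tau^{1/2}/C-C\tau^{14/25},
\]
which is positive for small $\tau$.
\end{proof}

\end{document}
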